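\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A cocycle proof of Lichnerowicz rigidity]{A cocycle proof of Lichnerowicz rigidity for word-length semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wirth recently proved that a word-length semigroup on a group von Neumann algebra attains equality in the Lichnerowicz inequality, for either the complete $\Gamma_2$-criterion or the geometric Ricci condition, precisely when the Cayley graph is a partial cube. We give a short direct proof. In the equality case, the cocycle of the word length takes values in a cubic lattice. This yields both the hypercube embedding and explicit formulas for the objects required by the geometric Ricci condition. The characterization by the ordinary $\Gamma_2$-criterion, previously obtained for amenable groups, turns out to hold for all groups.
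\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold, positive Ricci curvature forces a spectral gap \cite{Lic58}, and only round spheres attain the resulting bound \cite{Oba62}. Quantum Markov semigroups obey dimension-free versions of this Lichnerowicz inequality, in which curvature is measured by the $\Gamma_2$-criterion of Junge and Zeng \cite{JZ15} or by the geometric Ricci condition of Li, Junge and LaRacuente \cite{LJL25}.

The word-length semigroup of a nontrivial group has spectral gap $1$, so equality means that the curvature bound holds with constant $1$. For free groups, the geometric Ricci condition with this constant is due to Brannan, Gao and Junge \cite{BGJ23}, and related sharp gradient estimates were found by Wirth and Zhang \cite{WZ21}. Wirth \cite[Theorem 3.4]{Wir26} then determined all equality cases. For the geometric Ricci condition and for the complete $\Gamma_2$-criterion, they are the Cayley graphs that embed isometrically into a hypercube, the so-called partial cubes. For amenable groups he obtained the same answer for the ordinary $\Gamma_2$-criterion.

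In this article we give a simpler proof of this theorem and remove the amenability assumption from its last part.

The proof in \cite{Wir26}, the only one we know of, transfers the curvature bound for the group $C_2$ from \cite{BGJ23}. It establishes stability of the geometric Ricci condition under wreath products by means of infinite tensor products and crossed products of von Neumann algebras, and it embeds the given group in a wreath product with the help of the Winkler relation. For the converse it invokes the characterization of partial cubes by Roth and Winkler \cite{RW86}, in the infinite case through \cite{Tan23}, which rests on \cite{Djo73}. The statement on amenable groups needs a further argument with F{\o}lner sets.

None of these results or tools is used here. Our proof starts from the cocycle $b$ of the word length. If the Cayley graph is bipartite, the increments of $b$ along edges are unit vectors with integer inner products, so up to sign they form an orthonormal basis of a lattice $\Lambda$. In this basis, $b$ is already a hypercube embedding. The group $G$ acts on $\Lambda$, and we verify the geometric Ricci condition in the group von Neumann algebra of $\Lambda\rtimes G$ with the length function
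\begin{equation*}
    \psi(w,g)=\text{number of odd coordinates of }w+b(g).
\end{equation*}
The curvature bound amounts to the fact that $\psi$ drops by $1$ when an odd coordinate is made even. In the other direction, testing the ordinary $\Gamma_2$-criterion on two group elements shows that the graph is bipartite.

Several ingredients have precedents. The idea of letting $G$ act on the ambient hypercube and the passage from curvature to bipartiteness come from \cite{Wir26}; see also Remark~\ref{rem:comparison}. The graph-theoretic content of Lemma~\ref{lem:lattice} is the theorem of Roth and Winkler, and lattices are a familiar tool in that subject \cite{TD87,DeL97}. Our derivation is a variant of the Gaussian cocycle derivation \cite{JMP18}, \cite[Section 3.1]{BGJ23}, and cocycles with coordinates in $\{0,1\}$ were used for entropy decay in \cite{Wir25}. Our contributions are the explicit construction in Lemma~\ref{lem:GRic}, the use of one lattice for both the embedding and the curvature bound, and the two-element test.

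Section~\ref{sec:prelim} fixes the definitions and, for completeness, proves the known comparison between the curvature notions. Section~\ref{sec:main} contains the two lemmas just mentioned and the main result (Theorem~\ref{thm:main}).

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a discrete group with left regular representation $\lambda$, group von Neumann algebra $L(G)$ and canonical trace $\tau$. Families of coefficients indexed by $G$ are always finitely supported, and inner products are linear in the second variable.

A function $\ell\colon G\to[0,\infty)$ is \emph{conditionally negative definite (cnd)} if it is symmetric, vanishes at $e$, and satisfies $\sum_{g,h}\overline{c_g}c_h\ell(g^{-1}h)\leq 0$ whenever $\sum_g c_g=0$. This is the case if $\ell(g^{-1}h)=\norm{f(g)-f(h)}^2$ for a map $f$ into a Hilbert space. Conversely \cite[Section 2.10]{BdlHV08}, for every cnd function $\ell$ there are an orthogonal representation $\pi$ of $G$ on a real Hilbert space $H$ and a map $b\colon G\to H$ with
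\begin{equation}\label{eq:cocycle}
    b(gh)=b(g)+\pi(g)b(h),\qquad \norm{b(g)}^2=\ell(g).
\end{equation}
We call $b$ a \emph{cocycle for $\ell$}. It satisfies $b(e)=0$, $b(g^{-1})=-\pi(g)^{-1}b(g)$ and $\norm{b(g)-b(h)}^2=\ell(g^{-1}h)$.

By Schoenberg's theorem, a cnd function defines a \emph{symmetric quantum Markov semigroup} on $L(G)$ through $T_t^\ell\lambda(g)=e^{-t\ell(g)}\lambda(g)$. This means a point-weak$^\ast$ continuous semigroup of normal unital completely positive maps that are symmetric for the trace inner product. On $L^2(L(G),\tau)$ we write $T_t^\ell=e^{-tL}$. The linear span $\mathbb C[G]$ of the eigenvectors $\lambda(g)$ is a core for $L^{1/2}$.

For a symmetric generating set $S\subset G\setminus\{e\}$, we denote the word length by $\ell_S$ and the distance in the Cayley graph $\Cay(G,S)$ by $d(g,h)=\ell_S(g^{-1}h)$. The \emph{hypercube} over a set $I$ is the graph on $C_2^{(I)}=\bigoplus_{i\in I}\mathbb Z/2\mathbb Z$ whose distance $d_I$ counts the coordinates in which two vertices differ. It is bipartite, and $d_I$ is the squared distance of the corresponding $0$--$1$ vectors in $\ell^2(I)$. A \emph{partial cube} is a graph that admits an isometric embedding into a hypercube.

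We turn to curvature. For a cnd function $\ell$ put
\begin{equation*}
    K(g,h)=\tfrac12\bigl(\ell(g)+\ell(h)-\ell(g^{-1}h)\bigr).
\end{equation*}
The \emph{complete $\Gamma_2$-criterion with constant $\kappa$} for $(T_t^\ell)$ requires that
\begin{equation}\label{eq:Gamma2}
    \sum_{g,h}\bigl(K(g,h)^2-\kappa K(g,h)\bigr)\,C_g^\ast C_h\otimes\lambda(g^{-1}h)\geq 0
\end{equation}
for all $n$ and all families $(C_g)$ in $M_n(\mathbb C)$. The \emph{$\Gamma_2$-criterion} is the case $n=1$.

A \emph{derivation triple} for $(T_t^\ell)$ consists of a von Neumann algebra $\hat M$ containing $L(G)$ unitally, a faithful normal tracial state $\hat\tau$ extending $\tau$, and a closable derivation $\delta$ from a weak$^\ast$ dense unital $\ast$-subalgebra of $L(G)$ to $L^2(\hat M,\hat\tau)$ such that $\delta^\ast\bar\delta=L$ and $\delta$ is \emph{real}, that is, $\delta(x^\ast)=\delta(x)^\ast$. It is standard that $\dom(\bar\delta)\cap L(G)$ is a $\ast$-algebra on which $\bar\delta$ is again a real derivation \cite{Sau90,DL92}. This algebra contains $\mathbb C[G]$. Let $\mathcal H_\delta$ be the closed $L(G)$-bimodule generated by the range of $\delta$.

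The \emph{geometric Ricci condition with constant $\kappa$} \cite{LJL25}, \cite[Section 2.3]{BGJ23} asks for a derivation triple, a symmetric quantum Markov semigroup $\hat T_t=e^{-t\hat L}$ on $\hat M$ that extends $T_t^\ell$, and a bounded bimodule map $R\colon\mathcal H_\delta\to L^2(\hat M,\hat\tau)$ with $\langle\xi,R\xi\rangle\geq\kappa\norm{\xi}^2$ for all $\xi\in\mathcal H_\delta$, such that $\bar\delta T_t^\ell=e^{-t(\hat L+R)}\bar\delta$ on $\dom(\bar\delta)$. Here $R$ is extended by zero to $\mathcal H_\delta^\perp$. As $\mathbb C[G]$ is a core for $\bar\delta$, the last identity is equivalent to
\begin{equation}\label{eq:Bochner}
    \bar\delta\lambda(g)\in\dom(\hat L)\quad\text{and}\quad(\hat L+R)\,\bar\delta\lambda(g)=\ell(g)\,\bar\delta\lambda(g)\qquad\text{for all }g\in G.
\end{equation}

\begin{remark}
That $\hat T_t$ extends $T_t^\ell$ is part of the definition in \cite{BGJ23}. It is not listed in \cite{Wir26}, but has to be understood there as well. Otherwise $\hat L=0$ and $R=\mathrm{id}$ would give the constant $1$ for $G=C_3$ and $S=G\setminus\{e\}$, although a triangle is not a partial cube.
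\end{remark}

The following lemma and the idea of its proof are taken from \cite[Proposition 2.7]{BGJ23}.

\begin{lemma}\label{lem:comparison}
For $(T_t^\ell)$, the geometric Ricci condition implies the complete $\Gamma_2$-criterion with the same constant $\kappa$.
\end{lemma}
\begin{proof}
Put $\eta_g=\bar\delta\lambda(g)$ and $\xi_g=\eta_g\lambda(g)^\ast$, so that $\norm{\xi_g}^2=\norm{\eta_g}^2=\ell(g)$. The Leibniz rule gives $\xi_g^\ast=\lambda(g)\eta_{g^{-1}}=-\xi_g$ and $\xi_h-\xi_g=\lambda(g)\eta_{g^{-1}h}\lambda(h)^\ast$. Hence $\langle\xi_g,\xi_h\rangle$ is real, and it equals $K(g,h)$ by polarization.

For a family $(a_g)$ in $\hat M$, complete positivity gives the Schwarz inequality $[\hat T_t(a_g)^\ast\hat T_t(a_h)]_{g,h}\leq[\hat T_t(a_g^\ast a_h)]_{g,h}$. Multiply the $(g,h)$ entry by $\lambda(g)$ on the left and by $\lambda(h)^\ast$ on the right, sum, and apply $\hat\tau$. Since $\hat T_t$ is symmetric and extends $T_t^\ell$, the result is
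\begin{equation*}
    \Bigl\lVert\sum_g\hat T_t(a_g)\lambda(g)^\ast\Bigr\rVert^2\leq\sum_{g,h}e^{-t\ell(g^{-1}h)}\langle a_g\lambda(g)^\ast,a_h\lambda(h)^\ast\rangle,
\end{equation*}
with equality at $t=0$. By continuity this holds for $a_g\in L^2(\hat M,\hat\tau)$. Take $a_g=c_g\eta_g$ with $c_g\in\mathbb C$, and let $\xi=\sum_g c_g\xi_g$. By \eqref{eq:Bochner}, the vector on the left has derivative $R\xi-\sum_g c_g\ell(g)\xi_g$ at $t=0$. Comparing the derivatives of the two sides gives
\begin{equation*}
    2\langle\xi,R\xi\rangle\leq\sum_{g,h}\overline{c_g}c_h\bigl(\ell(g)+\ell(h)-\ell(g^{-1}h)\bigr)K(g,h)=2\sum_{g,h}\overline{c_g}c_hK(g,h)^2.
\end{equation*}
As $\langle\xi,R\xi\rangle\geq\kappa\sum_{g,h}\overline{c_g}c_hK(g,h)$, the kernel $K(g,h)^2-\kappa K(g,h)$ is positive semidefinite. On a finite set it can thus be written as $\sum_k\overline{B_{k,g}}B_{k,h}$, and then the left side of \eqref{eq:Gamma2} equals $\sum_k\lvert\sum_g B_{k,g}C_g\otimes\lambda(g)\rvert^2\geq0$.
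\end{proof}

\section{Main result}\label{sec:main}

We call a cocycle $b$ as in \eqref{eq:cocycle} \emph{cubical} if there is an orthonormal family $(v_i)_{i\in I}$ in $H$ such that the set $E=\{\pm v_i\mid i\in I\}$ is invariant under $\pi$ and every $b(g)$ is a finite sum of distinct vectors $v_i$. The first lemma produces such cocycles, and the second derives the curvature bound from them.

\begin{lemma}\label{lem:lattice}
If $\Cay(G,S)$ is bipartite, then every cocycle $b$ for $\ell_S$ is cubical.
\end{lemma}
\begin{proof}
Let $E$ be the set of all $b(y)-b(x)$ with $x,y\in G$ adjacent. It consists of unit vectors, satisfies $E=-E$, and is invariant because $\pi(g)(b(y)-b(x))=b(gy)-b(gx)$. For $v=b(y)-b(x)\in E$ and $g\in G$ we have
\begin{equation*}
    2\langle b(g)-b(x),v\rangle-1=\norm{b(g)-b(x)}^2-\norm{b(g)-b(y)}^2=d(g,x)-d(g,y).
\end{equation*}
The right side is $\pm1$, since the two distances have different parity and differ by at most $1$. So the function $f_v=\langle b(\cdot),v\rangle$ takes exactly two values, namely $f_v(x)$ and $f_v(y)=f_v(x)+1$.

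It follows that $\langle v',v\rangle\in\{-1,0,1\}$ for all $v'\in E$, so any two vectors in $E$ are orthogonal or agree up to sign. Moreover, since $f_v(e)=0$, exactly one of $f_v$ and $f_{-v}$ has its values in $\{0,1\}$. The vectors $v\in E$ with this property therefore form an orthonormal family $(v_i)_{i\in I}$ with $E=\{\pm v_i\mid i\in I\}$. Summing along a path from $e$ to $g$ shows that $b(g)$ lies in the linear span of this family, and its coordinates $f_{v_i}(g)$ are $0$ or $1$.
\end{proof}

\begin{lemma}\label{lem:GRic}
If a cnd function $\ell$ on $G$ has a cubical cocycle $b$, then $(T_t^\ell)$ satisfies the geometric Ricci condition with constant $1$.
\end{lemma}
\begin{proof}
Let $\Lambda=\bigoplus_{i\in I}\mathbb Zv_i$, and let $\hat G=\Lambda\rtimes G$ be the discrete group with product $(w,g)(w',g')=(w+\pi(g)w',gg')$. We identify $g$ with $(0,g)$ and take $\hat M=L(\hat G)\supset L(G)$ with its canonical trace.

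\emph{The semigroup.} By \eqref{eq:cocycle}, the formula $(w,g)\cdot z=w+b(g)+\pi(g)z$ defines an action of $\hat G$ on $\Lambda$. It descends to the hypercube $\Lambda/2\Lambda=C_2^{(I)}$, where it is isometric because $\pi(g)$ permutes the $v_i$ up to sign. Put $\psi(\gamma)=d_I(0,\gamma\cdot0)$. Then $\psi(\gamma^{-1}\gamma')=d_I(\gamma\cdot0,\gamma'\cdot0)$ is a squared Hilbert space distance, so $\psi$ is cnd. Let $\hat T_t=T_t^\psi=e^{-t\hat L}$.

By definition, $\psi(w,g)$ counts the odd coordinates of $w+b(g)$. The vector $b(g)$ has $\ell(g)$ coordinates equal to $1$ and all others equal to $0$. Thus $\psi(0,g)=\ell(g)$, so that $\hat T_t$ extends $T_t^\ell$, and
\begin{equation}\label{eq:drop}
    \psi(v,g)=\ell(g)-1\qquad\text{if }v\in E\text{ and }\langle b(g),v\rangle\neq0.
\end{equation}

\emph{The derivation.} Define a linear map $\delta\colon\mathbb C[G]\to\hat M$ by
\begin{equation}\label{eq:delta}
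    \delta\lambda(g)=\frac1{\sqrt2}\sum_{v\in E}\langle b(g),v\rangle\,\lambda(v,g).
\end{equation}
The sum has $2\ell(g)$ nonzero terms, each with coefficient $\pm1$. Substituting $v\mapsto\pi(g)^{-1}v$ in the sum for $\delta\lambda(h)$, we get
\begin{equation*}
    (\delta\lambda(g))\lambda(h)+\lambda(g)\,\delta\lambda(h)=\frac1{\sqrt2}\sum_{v\in E}\langle b(g)+\pi(g)b(h),v\rangle\,\lambda(v,gh)=\delta\lambda(gh).
\end{equation*}
So $\delta$ is a derivation. It is real because $\lambda(v,g)^\ast=\lambda(-\pi(g)^{-1}v,g^{-1})$ and $\langle b(g),v\rangle=\langle b(g^{-1}),-\pi(g)^{-1}v\rangle$. The vectors $\delta\lambda(g)$ are pairwise orthogonal with squared norms $\ell(g)$, so $\norm{\delta x}=\norm{L^{1/2}x}$ on the core $\mathbb C[G]$. Hence $\delta$ is closable and $\delta^\ast\bar\delta=L$.

Finally, \eqref{eq:drop} and \eqref{eq:delta} give $\hat L\,\delta\lambda(g)=(\ell(g)-1)\,\delta\lambda(g)$. This is \eqref{eq:Bochner} with $R$ the identity on $\mathcal H_\delta$.
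\end{proof}

We can now prove \cite[Theorem 3.4]{Wir26}, with no amenability assumption in (iv). The auxiliary condition (v) is that of \cite{RW86}.

\begin{theorem}\label{thm:main}
Let $G$ be any group and let $S\subset G\setminus\{e\}$ be a symmetric generating set. Then the following five conditions are equivalent.
\begin{enumerate}[(i)]
    \item The graph $\Cay(G,S)$ is a partial cube.
    \item $\ell_S$ is cnd, and the geometric Ricci condition holds for $(T_t^{\ell_S})$ with constant $1$.
    \item $\ell_S$ is cnd, and the complete $\Gamma_2$-criterion holds for $(T_t^{\ell_S})$ with constant $1$.
    \item $\ell_S$ is cnd, and the $\Gamma_2$-criterion holds for $(T_t^{\ell_S})$ with constant $1$.
    \item $\ell_S$ is cnd, and $\Cay(G,S)$ is bipartite.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\implies$(v): A hypercube is bipartite and its distance is a squared Hilbert space distance. Both properties pass to isometric subgraphs.

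(v)$\implies$(i), (ii): Choose a cocycle $b$ for $\ell_S$. By Lemma~\ref{lem:lattice} it is cubical. Its coordinates then lie in $\{0,1\}$, so $d(g,h)=\norm{b(g)-b(h)}^2$ is the number of coordinates in which $b(g)$ and $b(h)$ differ. This proves (i), and Lemma~\ref{lem:GRic} gives (ii).

(ii)$\implies$(iii)$\implies$(iv): The first implication is Lemma~\ref{lem:comparison}, and the second is trivial.

(iv)$\implies$(v): Write $A(g,h)=K(g,h)^2-K(g,h)$ and let $s\in S$. Then $A(s,s)=0$, because $K(s,s)=1$. For $g\neq s$, apply \eqref{eq:Gamma2} with $C_s=1$, $C_g=r\in\mathbb R$ and all other coefficients zero. This gives
\begin{equation*}
    rA(g,s)\bigl(\lambda(g^{-1}s)+\lambda(s^{-1}g)\bigr)+r^2A(g,g)1\geq0.
\end{equation*}
Dividing by $\lvert r\rvert$ and letting $r\to0$ from both sides shows that the coefficient of $r$ vanishes. Since $\lambda(g^{-1}s)+\lambda(s^{-1}g)\neq0$, we conclude that $A(g,s)=0$. Hence $K(g,s)\in\{0,1\}$ for every $g\in G$, that is,
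\begin{equation*}
    \ell_S(g^{-1})-\ell_S(g^{-1}s)=2K(g,s)-1=\pm1.
\end{equation*}
Every edge has the form $\{g^{-1},g^{-1}s\}$, so the parity of $\ell_S$ is a proper two-coloring of $\Cay(G,S)$.
\end{proof}

\begin{remark}\label{rem:comparison}
The map $(w,g)\mapsto(w+b(g)\bmod2\Lambda,\,g)$ is a homomorphism from $\hat G$ to the wreath product $C_2^{(I)}\rtimes G$. Its restriction to $G$ is the embedding of \cite{Wir26}, and $\psi$ is the pullback of the cnd function used there. The gain from working with $\Lambda$ is that it distinguishes $v$ from $-v$. The signs needed for the Leibniz rule are then available in the group algebra, and \eqref{eq:delta} can be written down directly.
\end{remark}

\end{document}
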